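\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Mixed sparsity for general distances]{Mixed sparsity characterisations for general distances on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single counting condition is shown to characterise infinitesimal rigidity for every nondegenerate pair of distance functions on a surface with a common infinitesimal isometry. The same condition is obtained for any finite family of arbitrary norms on the plane, with or without direction constraints. These results extend the double-distance theorems of Nixon and Power. Their conjectures for the cone with projection constraints and for the flat projective plane are proved. Their conjectures for elevation and dilation constraints are disproved, and the correct characterisations are given.
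\end{abstract}

\maketitle

\section{Introduction}
A bar-joint framework is a graph whose vertices are placed in a space and whose edges fix the distances between their ends. In the Euclidean plane the edge constraints are generically independent exactly when $|F|\le 2|V(F)|-3$ for every nonempty set $F$ of edges, by the theorem of Pollaczek-Geiringer \cite{pol} and Laman \cite{lam}. Nixon and Power \cite{NP} introduced double-distance frameworks, in which blue and red edges are measured by different functions. They found the corresponding counts for Euclidean and geodesic distance on the sphere and the cylinder, for the norms $\|\cdot\|_2$ and $\|\cdot\|_q$ on the plane, and for $\|\cdot\|_q$ with direction constraints, where $1<q<\infty$. They also conjectured counts for four further contexts.

We show that one count lies behind these theorems, namely
\begin{equation}\label{e:count}
|F|\le 2|V(F)|-k(F),
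\end{equation}
where $k(F)$ is the dimension of the space of vector fields which preserve all the distance functions used in $F$. It characterises independence for (i) every nondegenerate double-distance context on a surface with a nonzero infinitesimal isometry (Theorem \ref{t:main}), and (ii) every finite family of norms on the plane, together with direction constraints, with no assumption of smoothness or strict convexity (Theorem \ref{t:norms}). The first result covers any two analytic distances with a common infinitesimal isometry, and it yields the conjectures of \cite{NP} for the cone and the flat projective plane. The other two conjectures are false, and we find the right conditions. We also show that, without an infinitesimal isometry, (i) can fail in a way that no finite list of forbidden subgraphs repairs.

For a single distance function, the closest earlier results are those of Nixon, Owen and Power \cite{NOP1,NOP2} on algebraic surfaces in $\bR^3$ with a continuous symmetry, and of Dewar \cite{dew} on arbitrary normed planes, which followed \cite{KP,kit}. Vermant \cite{ver} has recently proved a Laman theorem for homogeneous spaces with suitable $1$-dimensional stabilisers. Euclidean direction-length frameworks were characterised by Servatius and Whiteley \cite{SW}. Counts whose constant depends on the subgraph also occur in symmetry-forced rigidity \cite{JKT}.

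The proofs in \cite{dew,NOP1,NOP2,NP} use several graph moves, each with its own geometric analysis. Here we enlarge the class of graphs by auxiliary free edges, after which only vertices of degree at most $3$ need be added. As in Laman's argument, we let the new joint vary and study a determinant which vanishes identically. The device of letting this joint approach a neighbour is taken from \cite[Lemma 4.2]{NOP2} and \cite{NP}. The main new point is that an identically vanishing determinant always comes from an infinitesimal isometry.

Section \ref{s:defs} gives the definitions. Section \ref{s:comb} reduces the problem to a property of three bars at a joint, which is proved for surfaces in Section \ref{s:surf} and for norms in Section \ref{s:norms}. Section \ref{s:conj} settles the four conjectures, and the last section discusses the hypotheses.

\section{Multi-distance bar-joint frameworks}\label{s:defs}

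A property holds for \emph{generic} points of a manifold if it holds outside a meagre set. The sets that we meet are Borel. Thus a nonmeagre set contains the generic points of some nonempty open set and, by the Kuratowski--Ulam theorem, a property holds for generic $(x,y)$ if and only if for generic $x$ it holds for generic $y$ \cite[Section 8]{kec}. We use these facts without comment.

\subsection{Contexts and rigidity matrices}
A \emph{context} consists of a smooth surface $X$, a finite set of colours and, for each colour $c$, a symmetric real function $d_c$ of two points of $X$. We assume that $d_c$ is differentiable on a symmetric comeagre set $U_c$ of pairs of distinct points, with derivative continuous on $U_c$. This derivative has the form
\[
\rho_c(x,y)(u,w)=\alpha_c(x,y)u+\alpha_c(y,x)w,\qquad \alpha_c(x,y)\in T_x^*X,
\]
and it matters only up to a nonzero factor. Velocities $u,w$ at $x,y$ \emph{preserve the $c$-bar $xy$} if $\rho_c(x,y)(u,w)=0$.

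A \emph{graph} $G=(V,E)$ is a finite loopless multigraph with coloured edges, in which parallel edges have different colours. A \emph{framework} $(G,p)$ is given by a map $p:V\to X$ with $(p_u,p_v)\in U_c$ for each edge $uv$ of colour $c$. Its \emph{rigidity matrix} has the rows $\rho_c(p_u,p_v)$, and the vectors in the kernel are its \emph{flexes}. The framework is \emph{regular} if the rank is maximal among frameworks for $G$. The graph is \emph{independent} if the rows are linearly independent for some framework, and hence for every regular one.

\subsection{Killing fields and sparsity}
A \emph{$c$-Killing field} on an open subset of $X$ is a continuous vector field which preserves all $c$-bars with ends in that subset. Let $\fg_c$ be the space of $c$-Killing fields on $X$, and put
\[
k_c=\dim\fg_c,\qquad k=\dim\bigcap\nolimits_c\fg_c .
\]
For an edge $e$ of colour $c$ write $\fg_e=\fg_c$. For a nonempty edge set $F$ write $\fg(F)=\bigcap_{e\in F}\fg_e$ and $k(F)=\dim\fg(F)$.

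\begin{defn}
A graph is \emph{sparse} if \eqref{e:count} holds for all nonempty $F\subseteq E$. A framework is \emph{isostatic} if its rigidity matrix has rank $|E|=2|V|-k$.
\end{defn}

As usual, $G$ is \emph{$(2,l)$-sparse} if $|F|\le 2|V(F)|-l$ for all nonempty $F$, and \emph{$(2,l)$-tight} if also $|E|=2|V|-l$. With two colours $b$ and $r$, a graph is sparse exactly when it is $(2,k)$-sparse, its blue subgraph is $(2,k_b)$-sparse and its red subgraph is $(2,k_r)$-sparse.

The theorems of \cite{NP} concern completely regular frameworks, which are in particular regular. For these, being isostatic is the same as being minimally infinitesimally rigid in the sense of \cite{NP}, once $V$ is large enough to carry some isostatic framework.

\section{Mixed sparsity graphs and tripods}\label{s:comb}

Call an intersection of some of the spaces $\fg_c$ a \emph{type} if its dimension is at most $2$. Throughout this section we assume the following.
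\begin{itemize}
\item[(T1)] We have $k\ge1$ and $k_c\le3$. Evaluation at a generic pair of points is injective on each $\fg_c$, and evaluation at each point of a dense open set $X_0$ is injective on each type.
\end{itemize}

\subsection{Free edges}
We now allow a graph to have \emph{free edges} as well as ordinary ones. A free edge $e$ has a type $\fg_e$. It may be parallel to any other edges, and it may be a loop if $\dim\fg_e=1$. In a framework its ends lie in $X_0$, and its row may be chosen to be any linear form in the velocities of its ends which vanishes on $\fg_e$. The definitions of sparsity and independence are unchanged.

By (T1) the possible rows of a free edge form a vector bundle and, if the edge is not a loop, the component of the row at one end may be prescribed arbitrarily. In particular, independent rows remain independent after a small perturbation of the joints, so an independent graph has an independent framework in any given comeagre set.

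\begin{lem}\label{l:reduce}
Let $G$ be sparse and let $v$ lie in exactly three edges $e_1,e_2,e_3$, none of them a loop. Let $N$ be the set of neighbours of $v$ and let $\fh=\fg(\{e_1,e_2,e_3\})$. Then there is an edge $e$ with ends in $N$ and $\fg_e=\fh$ such that $G-v+e$ is sparse.
\end{lem}

\begin{proof}
If $\dim\fh\le2$ the candidates for $e$ are the free edges of type $\fh$. When $|N|=1$ sparsity gives $\dim\fh=1$, so a loop is available. If $\dim\fh=3$ then $|N|=3$ and the candidates are the ordinary edges with the colour of $e_1$. In that case sparsity itself excludes parallel edges of this colour.

Put $\sigma(F)=2|V(F)|-k(F)$. Call a nonempty set $F\subseteq E(G-v)$ \emph{critical} if $|F|=\sigma(F)$ and $\fg(F)\subseteq\fh$. No critical set has $N\subseteq V(F)$, since $F\cup\{e_1,e_2,e_3\}$ would violate \eqref{e:count}. If $G-v+e$ is not sparse then some nonempty $F\subseteq E(G-v)$ has
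\[
|F|\ge\sigma(F+e)\ge\sigma(F)\ge|F|,
\]
so $F$ is critical and $V(F)$ contains the ends of $e$. Thus, if the lemma fails, $N=\{v_1,v_2,v_3\}$ has three elements and there are critical sets $F_{ij}$ with $v_i,v_j\in V(F_{ij})$.

Let $F,F'$ be two of these. If they share an edge then $\fg(F\cap F')\supseteq\fg(F)+\fg(F')$, and therefore
\[
\sigma(F\cup F')\le\sigma(F)+\sigma(F')-\sigma(F\cap F')\le|F\cup F'|.
\]
This makes $F\cup F'$ critical, which is impossible. So they are edge-disjoint. If they share $s$ vertices then, since $k(F)+k(F')\le\dim\fh+k(F\cup F')$,
\[
|F\cup F'|\ge\sigma(F\cup F')+2s-\dim\fh .
\]
Hence $s=1$ and $\dim\fh=3$. For the union $H$ of all three sets we now have $\sum|V(F_{ij})|=|V(H)|+3$. Also $\sum k(F_{ij})\le 6+k(H)$, because codimension in $\fh$ is subadditive. Thus $|H|\ge\sigma(H)$ and $H$ is critical, a contradiction.
\end{proof}

\subsection{Tripods}
Consider a vertex placed at $x$ and joined by edges $e_i$, the \emph{legs}, to other vertices placed at $y_i$, the \emph{feet}. Parallel legs have the same foot. Write the row of $e_i$ as $\alpha_iu+\beta_iw_i$, where $u$ and $w_i$ are the velocities at $x$ and $y_i$.

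A \emph{tripod} is a sparse graph of this form with three legs. For a tripod put $\fh=\fg(\{e_1,e_2,e_3\})$. Given positions $y=(y_i)$ of the feet, let $\T(y)$ be the space of velocities $w=(w_i)$ of the feet such that
\begin{equation}\label{e:det}
\det\begin{bmatrix}\alpha_1&\beta_1w_1\\ \alpha_2&\beta_2w_2\\ \alpha_3&\beta_3w_3\end{bmatrix}=0
\end{equation}
for every $x\in X_0$ at which the rows are defined and every choice of rows for the free legs. It contains the space $\fh|_y$ of values of fields in $\fh$.

\begin{prop}\label{p:reduce}
Assume {\rm(T1)}, and assume that for generic positions $y$ of the feet
\begin{itemize}
\item[(T2)] any two ordinary legs have $\alpha_1,\alpha_2$ independent for some $x$;
\item[(T3)] every tripod has $\T(y)=\fh|_y$.
\end{itemize}
Then a graph, possibly with free edges, is independent if and only if it is sparse.
\end{prop}

\begin{proof}
In a generic framework the rows of $F$ annihilate a $k(F)$-dimensional space of velocities of $V(F)$. This gives necessity.

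For sufficiency we use induction on $|V|$. Since $|E|<2|V|$ there is a vertex $v$ of degree at most $3$, a loop being counted twice.

Suppose that $v$ lies in at most two edges. Take a generic independent framework for $G-v$. It suffices to place $v$ so that the components at $v$ of its rows are independent. This is possible by (T2) and the freedom in the rows of free edges, except perhaps for a loop together with an ordinary edge $vv'$, of colour $c$ say. Let $\xi$ span the type of the loop. We need $\alpha_c(x,p_{v'})\xi(x)\ne0$ for some $x$. If this failed for a nonmeagre set of points $p_{v'}$, then two feet chosen from that set would contradict (T2).

Otherwise the edges at $v$ form a tripod. Take $e$ as in Lemma \ref{l:reduce} and a generic independent framework for $G-v+e$. Some flex $w$ of $G-v$ is not annihilated by the row of $e$. Its restriction to the feet is not in $\fh|_y$, so by (T3) we can place $v$ and choose the rows of the legs so that the determinant in \eqref{e:det} is nonzero. If a linear relation among the rows of $G$ has coefficients $\omega_i$ on the legs, then $\sum\omega_i\alpha_i=0$ and $\sum\omega_i\beta_iw_i=0$. Hence all $\omega_i$ vanish, and the relation is trivial.
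\end{proof}

\section{Multi-distance frameworks on surfaces}\label{s:surf}

\begin{defn}\label{d:nondeg}
A context is \emph{nondegenerate} if the sets $U_c$ are open and the following hold for all colours $b,c$.
\begin{itemize}
\item[(a)] The covectors $\alpha_b(x,y)$ and $\alpha_c(x,z)$ are independent for generic $(x,y,z)$.
\item[(b)] If $b\ne c$ then $\alpha_b(x,y)$ and $\alpha_c(x,y)$ are independent for generic $(x,y)$.
\item[(c)] For generic $y$, if $\xi$ is a continuous vector field near $y$ and $\rho_c(x,y)(\xi(x),w)=0$ for generic $x$ near $y$, then $w=\xi(y)$.
\item[(d)] Every $c$-Killing field on a nonempty open set extends to a member of $\fg_c$.
\end{itemize}
\end{defn}

Conditions (a) and (b) say that two bars hold a joint in place. Condition (c) holds if short bars can point in two independent directions. Lemma \ref{l:analytic} shows that all four conditions hold for analytic distances.

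\begin{thm}\label{t:main}
In a nondegenerate double-distance context with $k\ge1$, a graph is independent if and only if it is sparse. Thus a regular framework is isostatic if and only if its graph is $(2,k)$-tight, with $(2,k_b)$-sparse blue subgraph and $(2,k_r)$-sparse red subgraph.

The first assertion holds for any number of colours, provided that the forms $\rho_a,\rho_b,\rho_c$ are independent at generic pairs whenever $a,b,c$ are distinct colours with $\dim(\fg_a\cap\fg_b\cap\fg_c)=1$.
\end{thm}

Note that the proviso is empty when $k\ge2$.

\subsection{Killing fields and tripods}
In this subsection we assume the hypotheses of Theorem \ref{t:main}.

\begin{lem}\label{l:T1}
Condition {\rm(T1)} holds.
\end{lem}

\begin{proof}
If a $c$-Killing field vanishes at a generic pair $y,z$, then by (a) it vanishes at generic $x$, and so everywhere. Its values at $y,z$ satisfy one nontrivial equation, so $k_c\le3$.

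Let $\fh\subseteq\fg_c$ be a type. The set of points at which evaluation is not injective on $\fh$ is closed. Suppose that it contains a nonempty open set $O$. No nonzero member of $\fh$ vanishes on $O$, so $\dim\fh=2$. For generic $x,y\in O$ the spaces of values $\fh|_x$ and $\fh|_y$ are then lines, and $\fh$ maps onto their direct sum. Hence $\alpha_c(x,y)$ annihilates $\fh|_x$ for generic $x,y\in O$, contrary to (a).
\end{proof}

\begin{lem}\label{l:extend}
Let $\xi$ be a continuous vector field on a dense open subset of $X$, and let $O$ be a nonempty open set. If $\xi$ preserves the $c$-bar $xy$ for generic $(x,y)\in X\times O$, then $\xi$ extends to a member of $\fg_c$.
\end{lem}

\begin{proof}
Shrink $O$ so that $\xi$ is defined there. By (d) some $\eta\in\fg_c$ equals $\xi$ on $O$. For generic $x$ the vector $\xi(x)-\eta(x)$ is annihilated by $\alpha_c(x,y)$ for generic $y\in O$, so it is zero by (a).
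\end{proof}

\begin{lem}\label{l:tripod}
Condition {\rm(T3)} holds.
\end{lem}

\begin{proof}
Suppose that it fails for some tripod. Then there are nonempty open sets $O_i$, one for each foot, and an integer $t>\dim\fh\ge1$, such that $\dim\T(y)=t$ for generic $y$ with $y_i\in O_i$. Below, $y$ is always such a point and $w\in\T(y)$.

\medskip
\emph{Case 1: some leg, say $e_1$, is free.} For generic $x$ take rows for $e_2,e_3$ with $\alpha_2,\alpha_3$ independent. They determine a velocity $u$ at $x$, and by \eqref{e:det} every row for $e_1$ annihilates $(u,w_1)$. So $(u,w_1)=(\eta(x),\eta(y_1))$ for some $\eta\in\fg_{e_1}$, and $\eta$ is determined by $w_1$ alone. It follows that, for $i=2,3$ and generic $x$, every row for $e_i$ annihilates $(\eta(x),w_i)$. If $e_i$ is free, this gives $\eta\in\fg_{e_i}$ and $w_i=\eta(y_i)$, by (T1). If $e_i$ is ordinary then $w_i=\eta(y_i)$ by (c).

Thus $\T(y)\subseteq\fg_{e_1}|_y$, with equality because $t\ge2$. So every $\eta\in\fg_{e_1}$ arises in this way, for generic $y$, and Lemma \ref{l:extend} shows that $\eta\in\fg_{e_i}$ for the ordinary legs too. Hence $\fh=\fg_{e_1}$, contradicting $t>\dim\fh$.

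\medskip
From now on the legs are ordinary, with colours $c_i$. If there is only one foot then $\dim\fh=1$ by sparsity, and the proviso in Theorem \ref{t:main} gives $t=1$. So there are at least two feet. By (a) and (b), any two of the equations
\begin{equation}\label{e:legs}
\rho_{c_i}(x,y_i)(\xi_w(x),w_i)=0,\qquad i=1,2,3,
\end{equation}
define a continuous field $\xi_w$ on a dense open set, and by \eqref{e:det} it satisfies the third. If the foot $y_i$ lies on only one leg then the other two legs define $\xi_w$ near $y_i$, and (c) gives
\begin{equation}\label{e:value}
\xi_w(y_i)=w_i .
\end{equation}
In particular, if there are three feet then $w$ preserves the bar $y_iy_j$ in both of the colours $c_i$ and $c_j$.

\medskip
\emph{Case 2: there are three feet and $t\ge3$.} Fix $y_1,y_2$. Let $\cP$ be the space of fields defined by the first two equations of \eqref{e:legs}, as $(w_1,w_2)$ runs over the velocities preserving the $c_1$-bar $y_1y_2$. By (a), the restriction of such a field to any nonempty open set determines $(w_1,w_2)$. In particular $\dim\cP=3$. For generic $z\in O_3$,
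\[
\cP_z=\{\xi_w:w\in\T(y_1,y_2,z)\}
\]
is a $t$-dimensional subspace of $\cP$, whose members preserve the $c_3$-bars at $z$. Hence $\cP_z=\cP$, and $\cP\subseteq\fg_{c_3}$ by Lemma \ref{l:extend}. By symmetry among the legs, $\xi_w\in\fh$ for all $w$. Now \eqref{e:value} gives $\T(y)=\fh|_y$, a contradiction.

\medskip
\emph{Case 3: the legs have a single colour $c$ and $t=2$.} Here there are three feet and $k_c=1$. Define $\cP$ and $\cP_z$ as before. If $\cP_z$ is constant on a nonmeagre set of points $z$, then Lemma \ref{l:extend} gives $k_c\ge2$. Otherwise $\cP_z+\cP_{z'}=\cP$ for generic $z,z'\in O_3$. Both summands preserve the bar $zz'$, so the members of $\cP$ are Killing fields on an open subset of $O_3$, and (d) gives $k_c\ge3$. Either conclusion is a contradiction.

\medskip
\emph{Case 4: the legs do not all have the same colour.} If there are two feet, let $e_2,e_3$ be the parallel legs. If there are three, number the legs so that $c_3\notin\{c_1,c_2\}$. Put $z=y_3$. With two feet, $w_2=w_3$ and $w_1=\xi_w(y_1)$. With three feet, $w$ preserves the bar $y_iz$ in two colours for $i=1,2$, so $w_i$ is determined by $w_3$, $y_i$ and $z$. In both situations $w\mapsto w_3$ is injective. So $t=2$ and $w_3$ is arbitrary.

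For given $w_3$, the field $\xi_w$ can be computed from $e_2$ and $e_3$, and so does not depend on $y_1$. Varying $y_1$ and using \eqref{e:value} and Lemma \ref{l:extend}, we obtain $\xi_w\in\fg_{c_1}$. By (c) we have $\xi_w(z)=w_3$. Moreover $\xi_w$ preserves the bars at $z$ in two different colours, namely $c_2,c_3$ for two feet and $c_1,c_3$ for three feet. By (b), the fields $\xi_w$ therefore form a $2$-dimensional space $\fm_z\subseteq\fg_{c_1}$ which depends only on $z$.

For generic $z,z'\in O_3$, evaluation at $(z,z')$ maps both $\fm_z$ and $\fm_{z'}$ onto the $2$-dimensional space of velocities which preserve the bar $zz'$ in these two colours. This evaluation is injective on $\fg_{c_1}$, so $\fm_z$ is generically equal to a fixed space $\fm$. Lemma \ref{l:extend}, applied to each equation in \eqref{e:legs}, gives $\fm\subseteq\fh$. This contradicts $t>\dim\fh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
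Conditions (T1) and (T3) are Lemmas \ref{l:T1} and \ref{l:tripod}, and (T2) follows from (a) and (b). Apply Proposition \ref{p:reduce}.
\end{proof}

\subsection{Analytic distances}
Let $X$ be a connected real analytic surface. A symmetric function $d\ge0$ is an \emph{analytic distance} if $d^2$ is analytic on $X\times X$ and, in local coordinates,
\[
d(x,y)^2=g_y(x-y,x-y)+O(|x-y|^3)
\]
for some Riemannian metric $g$. Two such distances are \emph{equivalent} if their derivatives are everywhere proportional. Equivalent distances impose the same constraints and should be given the same colour.

\begin{lem}\label{l:analytic}
Pairwise inequivalent analytic distances form a nondegenerate context.
\end{lem}

\begin{proof}
We work with the derivatives of the functions $d_c^2$. As $x\to y$ in a direction $v$, a multiple of $\rho_c(x,y)(u,w)$ tends to $g_y(v,u-w)$. This gives (c) and, by analyticity, (a).

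If (b) fails then $\alpha_b\wedge\alpha_c=0$ identically. So $d_c(\cdot,y)$ is constant on small $d_b$-circles about $y$, and locally $d_c^2(x,y)=\phi(d_b^2(x,y),y)$. Differentiating in $y$, we see that $\partial_y\phi(s,y)$ is a multiple of $\alpha_b(y,x)$ for every $x$ on the small circle $d_b^2(x,y)=s$. Hence $\partial_y\phi=0$, and the two distances are equivalent.

For (d), let $\xi$ be a $c$-Killing field on $O$. By analyticity, for every $x\in X$ the covectors $\alpha_c(x,y)$ with $y\in O$ span $T_x^*X$. The equations $\rho_c(x,y)(u,\xi(y))=0$, for $y\in O$, are consistent when $x\in O$. Consistency is expressed by determinants which are analytic in $x$, so it holds for all $x$. The unique solution $u$ is an analytic extension of $\xi$. It satisfies the Killing identity on $X\times O$, and so everywhere.
\end{proof}

\begin{cor}\label{c:surfaces}
Let $M\subset\bR^3$ be a connected analytic surface which is invariant under a one-parameter group of rigid motions and does not lie in a plane or a sphere. Let $X\subseteq M$ be a geodesically convex open disc on which the squared geodesic distance is analytic. Measure blue edges by Euclidean distance and red edges by geodesic distance. Put $k=2$ if $M$ lies in a circular cylinder and $k=1$ otherwise. Then a regular framework in $X$ is isostatic if and only if its graph is $(2,k)$-tight and, when $M$ has constant Gaussian curvature, its red subgraph is $(2,3)$-sparse.
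\end{cor}

\begin{proof}
Along a geodesic with initial normal curvature $\kappa$ we have $d_r-d_b=\kappa^2d_r^3/24+O(d_r^4)$. Since $M$ is not totally umbilic, the distances are inequivalent. A blue Killing field is a flex of a complete framework spanning $\bR^3$, and so is an infinitesimal rigid motion tangent to $M$. Two independent such fields force the principal curvatures to be constant, and $M$ to lie in a circular cylinder. So $k_b$ has the stated value $k$. The red Killing fields are those of the induced metric, and include the blue ones. Thus $k_r=3$ for constant curvature and $k_r=1$ otherwise.
\end{proof}

\begin{rem}
On the whole unit cylinder (d) fails for geodesic distance, and both $\fg_b$ and $\fg_r$ consist of the translations of the coordinates $(\theta,z)$. Proposition \ref{p:reduce} still applies. Conditions (T1) and (T2) are clear, and Lemma \ref{l:tripod} covers tripods without red legs. Suppose that $e_1$ is red, and let $x$ be a generic point of the vertical line opposite $y_1$. There $\alpha_1$ has the two independent limits $(\pm\pi,z-z_1)$. Each other ordinary leg has $\alpha_i=(a_i,z-z_i)$, where the constants $a_i$ are distinct, and nonzero if $y_i\ne y_1$. We give free legs rows of this form too. Then \eqref{e:det} forces $\alpha_i(w_1-w_i)=0$ along the line, so $w$ is a translation. We recover \cite[Theorem 3.2]{NP}, now for all regular frameworks.
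\end{rem}

\section{Arbitrary norms and direction constraints}\label{s:norms}

Let $X=\bR^2$. The colours are now finitely many norms, no two of them proportional, and possibly the direction constraint. Thus
\[
\rho_c(x,y)(u,w)=\varphi_c(x-y)(u-w),
\]
where $\varphi_c(v)$ is the derivative of the norm at $v$ or, for directions, $\varphi_c(v)=\det(v,\cdot\,)$. Call a colour \emph{classical} if it is the direction constraint or a norm given by an inner product.

\begin{thm}\label{t:norms}
A graph is independent if and only if it is $(2,2)$-sparse and the edges of each classical colour form a $(2,3)$-sparse graph. Unless the context consists of a single classical colour, a regular framework is isostatic if and only if these conditions hold and $|E|=2|V|-2$.
\end{thm}

This contains Theorems 4.5 and 5.3 of \cite{NP}, as well as the characterisations in \cite{dew} and \cite{SW}. It is not a special case of Theorem \ref{t:main}, since (a) and (b) may both fail.

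\subsection{Tangent lines and Killing fields}
The line $\tau_c(v)=\ker\varphi_c(v)$ depends only on the unoriented direction of $v$. By convexity, $\tau_c$ is defined except at countably many \emph{corners}, at which it has two different one-sided limits, and it is continuous where it is defined. The closure of a nonempty level set of $\tau_c$ is a single direction or a proper closed arc of directions. In particular $\tau_c$ remains nonconstant if countably many directions are discarded. Call a direction \emph{special} if, for some colour, it is a corner or an end of such an arc. There are only countably many special directions.

\begin{lem}\label{l:normkilling}
For a nonclassical colour, every Killing field on an open set is locally constant. For a classical colour, the Killing fields on a nonempty open set are spanned by the translations and one rotation or dilation.
\end{lem}

\begin{proof}
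For a classical colour the space has dimension at most $3$, as in Lemma \ref{l:T1}. For any other norm, the identity $\varphi_c(v)(\xi(x+v)-\xi(x))=0$ is preserved by mollification, so we may assume that $\xi$ is smooth. Then $A=D\xi(x)$ satisfies $\varphi_c(v)Av=0$ for almost all $v$, so the maps $e^{sA}$ are isometries. An infinite compact subgroup of $GL_2(\bR)$ contains the rotation group of an inner product. Hence $A=0$.
\end{proof}

So (T1) holds, and the conditions in Theorem \ref{t:norms} say exactly that the graph is sparse.

\subsection{Tripods with three feet}

\begin{lem}\label{l:normtripod}
Condition {\rm(T3)} holds for tripods with ordinary legs and three feet.
\end{lem}

\begin{proof}
Generic feet $y_1,y_2,y_3$ are not collinear, no two of them span a special direction, and no three lines in special directions, one through each foot, have a common point. Suppose that (T3) fails. Then for some such $y$ there is $w\in\T(y)$ with $w_1,w_2,w_3$ not all equal. Write $\tau_i$ for $\tau_{c_i}$. Equation \eqref{e:det} says that the lines
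\[
L_i(x)=w_i+\tau_i(x-y_i)
\]
have a common point in the projective plane whenever all three are defined. We shall deduce that each $\tau_i$ is injective and has no corners. By a \emph{cone} at $y_i$ we mean the union of the lines through $y_i$ with directions in a nonempty open arc, with the point $y_i$ removed.

\medskip
(i) \emph{There is no cone at $y_3$ on which $L_1$ is a function of $L_2$.} Suppose there is one. Let $s$ be a direction other than those of $y_1y_2$ and $y_1y_3$. The line through $y_1$ in direction $s$ meets the cone at a point off the line $y_1y_2$. Near this point the directions of $xy_1$ and $xy_2$ are local coordinates. Since $L_1$ is a function of either one of them, $\tau_1$ is constant near $s$. The two excluded directions are not corners, so $\tau_1$ is constant, a contradiction.

\medskip
(ii) \emph{The points $w_i$ are distinct.} If $w_1=w_2\ne w_3$, there is a cone at $y_3$ on which $L_3$ misses $w_1$. On this cone $L_1=L_2$, contrary to (i).

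\medskip
Call a line through two of the points $w_i$ a \emph{side}.

\medskip
(iii) \emph{No $L_i$ is equal to a fixed side on a cone at $y_i$.} Suppose that $L_1$ is, and let $\ell$ be a boundary line of a maximal such cone. Its direction is special, so it misses $y_2$ and $y_3$. In every neighbourhood of a point of $\ell$, the line $L_1$ is sometimes a side and is not constant. Near all but finitely many points of $\ell$, each of $L_2,L_3$ is either a fixed side or never a side. Consider such a point.

If neither is a side, then $L_2\cap L_3$ is a single point which lies on no side through $w_1$. Then $L_1$ is never a side nearby, which is false. Suppose that exactly one, say $L_2$, is a side. If $w_3\in L_2$ then $L_1=w_1w_3$, and otherwise $L_1=L_2=w_1w_2$. So $L_1$ is constant nearby, which is false again. Thus both are sides and, since they do not determine $L_1$,
\[
(L_2,L_3)=(w_1w_2,w_1w_3)\quad\text{or}\quad (L_2,L_3)=(w_2w_3,w_2w_3).
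\]
As $x$ runs along $\ell$, the direction of $xy_2$ takes every value but one, so $L_2$ is not constant. Hence the $w_i$ are not collinear, and at some point of $\ell$ both $L_2$ and $L_3$ jump. This point lies on three lines in special directions, contrary to the choice of $y$.

\medskip
(iv) \emph{Each $\tau_i$ is injective and has no corners.} If $\tau_3$ is not injective then $L_3$ is constant on a cone at $y_3$. By (iii) this line misses $w_1$ and $w_2$. So $L_1$ is the line joining $w_1$ to $L_2\cap L_3$, contrary to (i). By symmetry all the $\tau_i$ are injective. Now suppose that $\tau_1$ has a corner, and take a generic point of the line through $y_1$ in that direction. There $L_2$ and $L_3$ are continuous and are not sides, so they meet in a single point other than $w_1$. Both one-sided limits of $L_1$ pass through this point and through $w_1$, a contradiction.

\medskip
It follows that the colours of the legs satisfy (a), with $U_c$ the set of all pairs of distinct points. They satisfy (c), as we see by letting $x\to y$ in two directions. They satisfy (d) by Lemma \ref{l:normkilling}, since by (a) a Killing field is determined by its restriction to a disc. Case 2 of the proof of Lemma \ref{l:tripod} uses only (a), (c) and (d). It applies because $\dim\fh\ge2$, and it gives a contradiction.
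\end{proof}

\subsection{Proof of Theorem \ref{t:norms}}
We verify the remaining hypotheses of Proposition \ref{p:reduce}. For distinct colours $b,c$ there is a vector $v$ with $\varphi_b(v),\varphi_c(v)$ independent. Indeed, for two norms the logarithm of their ratio would otherwise be locally Lipschitz with zero derivative almost everywhere, by Euler's identity. For the direction constraint we have $\varphi(v)v=0$, which never holds for a norm. This gives (T2) for parallel legs. For distinct feet, take $x$ close to $y_1$ in a suitable direction.

For (T3), a free leg may be given the rows of a new nonclassical norm. This does not change $\fh$ and does not decrease $\T(y)$, so we may assume that all legs are ordinary. Sparsity excludes a single foot, and Lemma \ref{l:normtripod} covers three feet. Suppose that $y_2=y_3$, and choose $v$ as above for the colours $c_2,c_3$. For $x$ on the line $y_2+\bR v$, equation \eqref{e:det} gives $\varphi_{c_1}(x-y_1)(w_1-w_2)=0$. For generic feet this line misses $y_1$, so $x-y_1$ takes every direction but one. Hence $w_1=w_2$, as required. \qed

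\section{Projection, re-entrant, elevation and dilation constraints}\label{s:conj}

We now turn to the four conjectures in \cite[Section 6]{NP}.

\subsection{The cone and the flat projective plane}
On a circular cone in $\bR^3$ with vertical axis, let $d_r$ be Euclidean distance and let $d_b$ be the distance between horizontal projections. For the flat projective plane the joints lie in the open unit disc, $d_b$ is Euclidean distance, and $d_r$ is the re-entrant distance
\[
d_r(x,y)=\min_{|z|=1}\big(|x-z|+|y+z|\big).
\]
In both contexts each $d_c(x,x)$ is constant, so loops would impose no constraint.

\begin{thm}\label{t:conj}
In each of these two contexts a regular framework is isostatic if and only if its graph is $(2,1)$-tight and its blue subgraph is $(2,3)$-sparse.
\end{thm}

\begin{proof}
For the cone, necessity follows from the rotation about the axis and the planar motions of the projection. For sufficiency we may work on one nappe, identified with $\bR^2\setminus\{0\}$. Then $d_b^2=|x-y|^2$ and $d_r^2=|x-y|^2+\lambda(|x|-|y|)^2$ with $\lambda>0$. These are inequivalent analytic distances with $k_b=3$ and $k_r=k=1$, so Theorem \ref{t:main} applies.

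For the projective plane let $X$ be the punctured open disc. We must show that the context is nondegenerate and that $\fg_r$ is spanned by the rotation about $0$. The function $d_r$ is semialgebraic, so it is $C^1$ on a dense open set. There its derivative is that of $|x-z|+|y+z|$, for a minimiser $z$ held fixed. In particular $\alpha_r(x,y)$ points along the line $xz$. Also $-y$ lies on the reflection of this line in the circle at $z$.

Fix $x$. Prescribing the direction of $\alpha_r(x,y)$ leaves two choices for $z$, and so confines $y$ to two lines. This gives (a). If $\alpha_r(x,y)$ and $\alpha_b(x,y)$ are proportional, then $y$ lies both on the line $xz$ and on a line through $-z$ determined by $z$. These lines are distinct unless they are the diameter through $x$. So $y$ lies in a set of dimension at most $1$, which gives (b).

Conditions (c) and (d) hold for blue. For red, note that moving $x$ slightly towards a minimiser $z$ makes $z$ the only minimiser. By continuity, the equations assumed in (c) and (d) therefore hold at nongeneric $x$ too, and for \emph{every} minimiser. In polar coordinates they read
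\begin{equation}\label{e:polar}
P\dot r_x+Q\dot r_y+L(\dot\theta_x-\dot\theta_y)=0,\qquad P^2+\frac{L^2}{r_x^2}=Q^2+\frac{L^2}{r_y^2}=1 .
\end{equation}
Here $L=0$ only if $x,y,z$ lie on a diameter.

If $x$ and $y$ lie on the ray through a unit vector $e$, then $|x-z|+|y+z|$ is a strictly concave function of $\langle z,e\rangle$. So the minimisers are $\pm e$ if $r_x=r_y$, and $e$ alone if $r_x>r_y$. It follows that, near the diagonal, $P$ and $Q$ are nonzero and have opposite signs.

Let $x\ne y$ be close, with $r_x=r_y$. Then $Q=-P$ and $L\ne0$. If $S$ is the linear reflection exchanging $x$ and $y$, then $-Sz$ is another minimiser, with coefficients $(Q,P,L)$. The two equations \eqref{e:polar} give $\dot r_x=\dot r_y$ and $\dot\theta_x=\dot\theta_y$. Letting $x\to y$ proves (c).

This also shows that a red Killing field locally has the form $f(r)\partial_r+g(r)\partial_\theta$. Fix $r_x>r_y$. Taking $\theta_x=\theta_y$ in \eqref{e:polar} shows that $f$ is constant, and then
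\[
(P+Q)f+L\big(g(r_x)-g(r_y)\big)=0 .
\]
As $\theta_x\to\theta_y$, the number $L$ tends to $0$ through nonzero values, and $P+Q\sim\frac12L^2(r_x^{-2}-r_y^{-2})$. Hence $g$ is constant and $f=0$. So the field is a rotation on a small open set and, by (a), on its whole domain. This proves (d) and $k_r=k=1$.
\end{proof}

\subsection{Elevation and dilation}
For an edge $e=uv$ write $\Delta_ef=f_u-f_v$. In the \emph{elevation} context, blue edges are Euclidean bars in the $(x,y)$-plane and a red edge requires $\Delta_e\dot y=0$. In the \emph{dilation} context, the joints lie on the unit cylinder, with coordinates $(\theta,z)$ and $z\ne0$. Blue edges are Euclidean bars, which require
\[
\sin(\Delta_e\theta)\,\Delta_e\dot\theta+\Delta_ez\,\Delta_e\dot z=0,
\]
and a red edge requires $\Delta_e(\dot z/z)=0$. The case in which all red constraints are present is treated in \cite{JN}; see also \cite{DNS}. Both contexts violate (a).

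\begin{thm}\label{t:degenerate}
{\rm(i)} In the elevation context a graph is independent if and only if its blue subgraph is $(2,3)$-sparse and its edges can be partitioned into a blue forest and a forest.

{\rm(ii)} In the dilation context a graph is independent if and only if its edges can be partitioned into a blue forest and a graph which has no monochrome cycle and at most one cycle in each component.
\end{thm}

\begin{proof}
Replace each blue equation by the two equations saying that its ends have equal velocities. The system then splits into a block $B_1$ for the first coordinate, with rows indexed by the blue edges, and a block $B_2$ for the second, with rows indexed by all edges. For generic joints, the stated partitions are exactly the partitions into an independent set of rows of $B_1$ and an independent set of rows of $B_2$. In (ii) this is because the product of the ratios $z_u/z_v$ over the red edges of an oriented cycle is $1$ precisely when the cycle is monochrome. The two column blocks of the rigidity matrix are obtained from $B_1$ and $B_2$ by scaling rows, so a partition is necessary, by Laplace expansion. The blue count in (i) is also necessary.

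For sufficiency, suppose that a graph satisfying the conditions contains a circuit $C$, that is, a minimal dependent edge set. We claim that in a generic framework every flex of $C$ has equal velocities at the ends of each blue edge. Given this, the rank of $C$ is the sum of its ranks in $B_1$ and $B_2$. This sum is at least $|C|$, a contradiction.

(i) We differentiate a stress, a device familiar from global rigidity \cite{con}. The rows of $C$ satisfy a linear relation with nonzero coefficients $\omega_e(p)$, locally smooth in $p$, and the red rows are constant. Differentiate this relation in an arbitrary direction $q$ and evaluate it on a flex $u$. This gives
\[
\sum_{e\text{ blue}}\omega_e\langle\Delta_eq,\Delta_eu\rangle=0 .
\]
For blue $e$ we have $\Delta_eu=t_eJ\Delta_ep$, where $J$ is a quarter turn. So the numbers $\omega_et_e$ are the coefficients of a relation among the blue rows alone. These rows are independent by Laman's theorem, and hence every $t_e$ is zero.

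(ii) Allow also free edges, whose rows are generic combinations of $\Delta_e\dot\theta$ and $\Delta_e\dot z$, and red loops, which require $\dot z_v=0$. We prove the claim for all circuits, and for all their edges which are not red, by induction on the number $n$ of vertices. Assume that there is such an edge. Rotation about the axis is always a flex, and if $|C|=2n$ it spans the flexes. So we may assume that $|C|<2n$, and choose a vertex $v$ in at most three edges. If these are all red, use one which is not a loop to eliminate $\dot z_v/z_v$, and apply induction to the resulting circuit.

Otherwise the two columns of $v$ show that $v$ lies in exactly three edges, at most one of them red, and that every flex $w$ of $C-v$ extends to $v$ in generic position. If none of the three is red, then $w$ is the same at all the feet, by Lemma \ref{l:tripod} for the blue distance. If one is red, it prescribes $\dot z_v=\lambda z_v$ for a constant $\lambda$. Let $a,b$ be the feet of the other two. If $a\ne b$, specialise any free row to a blue one and eliminate $\dot\theta_v$ to obtain
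\[
\dot\theta_a-\frac{(z-z_a)(\lambda z-\dot z_a)}{\sin(\theta-\theta_a)}
=\dot\theta_b-\frac{(z-z_b)(\lambda z-\dot z_b)}{\sin(\theta-\theta_b)}
\]
identically in $(\theta,z)$. Comparing poles gives $\lambda=\dot z_a=\dot z_b=0$ and $\dot\theta_a=\dot\theta_b$. If $a=b$ then $\lambda z=\dot z_a$ identically, with the same conclusion.

In each case the claim holds for the edges at $v$. Moreover the conditions found on $w$ are the equations of a set $R$ of free edges and red loops on the feet. The rows of $R$ lie in the span of those of $C-v$, and every flex of $R$ extends to $v$. Each $e\in R$ lies in a unique circuit $C_e\subseteq(C-v)+e$. The sets $C_e-e$ together with the edges at $v$ form a dependent set, so they cover $C$. A flex of $C$ is a flex of each $C_e$, and induction completes the proof.
\end{proof}

For elevation, the condition conjectured in \cite{NP} is $(2,2)$-tightness, with a connected spanning $(2,3)$-sparse blue subgraph and a red forest. Join two disjoint blue copies of $K_4-e$ by a red perfect matching, and add a ninth vertex with one blue edge to each copy. This graph satisfies the conjectured condition. However the $14$ edges on the first eight vertices have rank at most $6+7=13$.

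For dilation, the conjectured condition is $(2,1)$-tightness, with a $(2,2)$-sparse blue subgraph and a red forest. Use the same construction with two blue copies of $K_4$ and three disjoint red edges. The condition holds, but the $15$ edges on the first eight vertices have rank at most $6+8=14$. So both conjectures are false.

\section{Closing remarks}

\emph{1. Contexts without symmetry.}
It is known that the count fails for Euclidean distance on an ellipsoid, because of $K_5$ \cite{JMN}. With two distances there can be infinitely many minimal obstructions. On $\bR^2$ let $d_b$ be Euclidean distance and let
\[
d_r(x,y)^2=d_b(x,y)^2+(h(x)-h(y))^2,\qquad h(x)=x_1^2+2x_2^2 .
\]
This context is nondegenerate, with $k_b=3$ and $k_r=k=0$. For $n\ge3$, the $n$-cycle with every edge present in both colours is sparse. It is dependent, since each pair of parallel rows generically spans the derivative of $h(p_u)-h(p_v)$, and these derivatives sum to zero around the cycle. Every subgraph which omits a vertex is independent, by (b). So the hypothesis $k\ge1$ cannot be removed from Theorem \ref{t:main}, even if finitely many subgraphs are forbidden. We have no general characterisation for $k=0$, nor for manifolds of higher dimension.

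\medskip
\emph{2. Three colours.}
The proviso in Theorem \ref{t:main} asks that sparse triple edges be generically independent, so for analytic distances it is necessary as well as sufficient. It fails if the distance $(d_b^2+d_r^2)^{1/2}$ is added to the two distances on the cone.

\medskip
\emph{3. Reflection distance.}
The reflection context in a half-plane \cite[Section 6]{NP} satisfies (a), (b) and (d), with $k_r=k=1$. A red $K_{3,4}$ is sparse. It is dependent, since reflecting one vertex class turns it into a Euclidean framework with $12$ bars and $7$ joints. Thus (c) cannot be omitted.

\medskip
\emph{4. Local contexts.}
Condition (d) can always be arranged by shrinking $X$. By (a), restriction of Killing fields to a smaller open set is injective. So (d) holds on any nonempty open set for which $\sum_ck_c$ is as large as possible.

\begin{thebibliography}{99}

\bibitem{con} R. Connelly, Generic global rigidity, Discrete Comput. Geom. 33 (2005), 549--563.

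\bibitem{dew} S. Dewar, Infinitesimal rigidity in normed planes, SIAM J. Discrete Math. 34 (2020), 1205--1231.

\bibitem{DNS} S. Dewar, A. Nixon and A. Sainsbury, Rigid frameworks with dilation constraints, arXiv:2402.14093.

\bibitem{JMN} B. Jackson, T. McCourt and A. Nixon, Necessary conditions for the generic global rigidity of frameworks on surfaces, Discrete Comput. Geom. 52 (2014), 344--360.

\bibitem{JN} B. Jackson and A. Nixon, Global rigidity of generic frameworks on the cylinder, J. Combin. Theory Ser. B 139 (2019), 193--229.

\bibitem{JKT} T. Jord\'an, V. Kaszanitzky and S. Tanigawa, Gain-sparsity and symmetry-forced rigidity in the plane, Discrete Comput. Geom. 55 (2016), 314--372.

\bibitem{kec} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{kit} D. Kitson, Finite and infinitesimal rigidity with polyhedral norms, Discrete Comput. Geom. 54 (2015), 390--411.

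\bibitem{KP} D. Kitson and S. C. Power, Infinitesimal rigidity for non-Euclidean bar-joint frameworks, Bull. London Math. Soc. 46 (2014), 685--697.

\bibitem{lam} G. Laman, On graphs and rigidity of plane skeletal structures, J. Engrg. Math. 4 (1970), 331--340.

\bibitem{NOP1} A. Nixon, J. C. Owen and S. C. Power, Rigidity of frameworks supported on surfaces, SIAM J. Discrete Math. 26 (2012), 1733--1757.

\bibitem{NOP2} A. Nixon, J. C. Owen and S. C. Power, A characterization of generically rigid frameworks on surfaces of revolution, SIAM J. Discrete Math. 28 (2014), 2008--2028.

\bibitem{NP} A. Nixon and S. C. Power, Double-distance frameworks and mixed sparsity graphs, arXiv:1709.06349.

\bibitem{pol} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, Z. Angew. Math. Mech. 7 (1927), 58--72.

\bibitem{SW} B. Servatius and W. Whiteley, Constraining plane configurations in computer-aided design: combinatorics of directions and lengths, SIAM J. Discrete Math. 12 (1999), 136--153.

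\bibitem{ver} J. Vermant, Homological methods in rigidity theory using graphs of groups, arXiv:2603.05435.

\end{thebibliography}

\end{document}
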